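\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\phi{\varphi}
\def\Kb{\overline K}
\def\h{\hat h}
\def\LL{\overline{\mathcal L}}
\def\MM{\overline{\mathcal M}}
\def\forb{\mathcal O_\phi^+}
\def\orb{\mathcal O_\phi^-}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\mult}{mult}

\title[Integral Points in Backward Orbits]{Integral Points in Backward Orbits of Arbitrary Rational Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sookdeo conjectured that the backward orbit of $\beta$ under a rational map $\phi$ over a number field has only finitely many points which are $S$-integral relative to a non-preperiodic point $\alpha$. We prove this for every $\phi$, provided that at the places of $S$ the distance from $\phi^n(\alpha)$ to $\beta$ is at least $\exp(-o(n^2/\log^3n))$. With no such hypothesis, we prove the conjecture with $\alpha$ replaced by any $\#S+1$ points of its forward orbit. The main step is to show that every point which first reaches $\beta$ after $n$ iterations has degree $\gg n^2/\log^3n$.
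\end{abstract}

\maketitle

\section{Introduction}

Let $\phi$ be a rational map of degree $d\ge2$ over a number field $K$, and let $S$ be a finite set of places containing the archimedean ones. For $\beta\in\P^1(K)$ write
$$\forb(\beta)=\{\phi^n(\beta)\mid n\ge0\},\qquad \orb(\beta)=\bigcup_{n\ge0}\phi^{-n}(\beta).$$
The \emph{level} of $\gamma\in\orb(\beta)$ is the least $n$ with $\phi^n(\gamma)=\beta$. Let $\delta_v$ be the $v$-adic chordal metric and put $\lambda_v=-\log\delta_v$. A point $\gamma\in\P^1(\Kb)$ is \emph{$S$-integral relative to} $\alpha\in\P^1(K)$ if $\lambda_v(\gamma',\alpha)=0$ for every $v\notin S$ and every $K$-conjugate $\gamma'$ of $\gamma$.

Silverman \cite{sil} showed that only finitely many points of a forward orbit are $S$-integral relative to a given point with infinite backward orbit. Sookdeo \cite{soo} proposed the following counterpart.

\begin{conj}[Sookdeo]\label{conj}
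Let $\alpha,\beta\in\P^1(K)$, with $\alpha$ not preperiodic. Then only finitely many points of $\orb(\beta)$ are $S$-integral relative to $\alpha$.
\end{conj}

The main theorem of \cite{soo}, on the roots of $z^n-\beta$, gives the conjecture for $z^d$ and for Chebyshev polynomials. Latt\`es maps are treated in \cite{soo2}, and division groups in $\mathbb G_m$ and in elliptic curves by Grant and Ih \cite{gi}. Padhy and Rout \cite{pr} give uniform bounds for $z^d$. The conjecture also holds when the number of Galois orbits in $\phi^{-n}(\beta)$ is bounded \cite{soo}. Such a bound is known under reduction hypotheses \cite{jl}, but it can fail even for non-periodic $\beta$ \cite{tz}.

Our main theorem applies to every rational map, and assumes nothing about Galois orbits.

\begin{thm}\label{main}
Let $\alpha,\beta\in\P^1(K)$, with $\alpha$ not preperiodic. Let $q$ be the number of places $v\in S$ at which the estimate
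\begin{equation}\label{slow}
\lambda_v(\phi^n(\alpha),\beta)=o\bigl(n^2/\log^3n\bigr)\qquad(n\to\infty)
\end{equation}
fails. Given any $q+1$ distinct points of $\forb(\alpha)$, only finitely many points of $\orb(\beta)$ are $S$-integral relative to all of them. In particular:
\begin{enumerate}
\item[(a)] Conjecture \ref{conj} is true whenever \eqref{slow} holds for all $v\in S$.
\item[(b)] In every case, only finitely many points of $\orb(\beta)$ are $S$-integral relative to all of $\alpha,\phi(\alpha),\dots,\phi^{\#S}(\alpha)$.
\end{enumerate}
\end{thm}

For $\phi(z)=z^d$ and $\beta\ne0,\infty$, the left side of \eqref{slow} is $O(n)$ by the theory of linear forms in logarithms \cite{abak,yu}. Thus (a) contains Sookdeo's case of the conjecture. For any map, \eqref{slow} holds trivially unless $\forb(\alpha)$ accumulates $v$-adically at $\beta$. Corollary \ref{cases} gives further cases, among them the full conjecture, for all $\alpha$ and $S$, when $\beta$ lies in a superattracting cycle. When $K=\Q$ and $S=\{\infty\}$, part (b) needs only the two points $\alpha$ and $\phi(\alpha)$.

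We do not prove Conjecture \ref{conj} in general. For a single point $\alpha$, and without \eqref{slow}, we show that the integral points are sparse.

\begin{thm}\label{sparse}
Let $\alpha,\beta\in\P^1(K)$, with $\alpha$ not preperiodic, and consider the points of $\orb(\beta)$ which are $S$-integral relative to $\alpha$. Those of degree at most $X$ form $O(\log^2X)$ Galois orbits, and only $O(X^{2/3})$ integers $n\le X$ are the level of such an integral point.
\end{thm}

In place of a bound for the number of Galois orbits, we prove a bound for the size of each one.

\begin{thm}\label{degree}
There is a constant $c=c(\phi,\beta,K)>0$ such that every $\gamma\in\orb(\beta)$ of level $n\ge2$ satisfies
$$[K(\gamma):K]\ge c\,n^2/\log^3n.$$
\end{thm}

M. Baker's count of small points \cite{mbak} gives $[K(\gamma):K]\gg n/\log n$; see \cite{hs} for stronger height bounds for special polynomials. Baker's bound is too weak for our purpose. A point of level $n$ can lie within $e^{-cn}$ of $\alpha$ merely because $\phi$ expands, and this is negligible in an average over conjugates only if the degree grows faster than $n$.

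Conjecture \ref{conj} parallels Ih's conjecture on integral preperiodic points. Our use of the product formula and equidistribution follows the work of Baker, Ih and Rumely \cite{bir} on that problem, and that of Petsche \cite{pet}, who proved Ih's conjecture when $\alpha$ is in the Fatou set at every place. Szpiro and Tucker \cite{st} treated averages over a whole fibre $\phi^{-n}(\beta)$. The pigeonhole argument behind Theorem \ref{main}(b) is in the spirit of Runge's method.

Section \ref{prelim} collects some energy estimates, and Section \ref{proofmain} deduces Theorems \ref{main} and \ref{sparse} from Theorem \ref{degree}. Theorem \ref{degree} is proved in Section \ref{galois}, independently of Section \ref{proofmain}.

\section{Heights, Green's Functions, and Preliminary Results}\label{prelim}

Implied constants may depend on $K$, $S$, $\phi$, the given points, and any fixed test functions. We write $t^+=\max(t,0)$.

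\subsection{Heights and Green's functions}
For each place $v$, let $|\cdot|_v$ extend a standard absolute value of $\Q$, put $r_v=[K_v:\Q_v]/[K:\Q]$, and fix an embedding $\Kb\to\C_v$. Give $\C_v^2$ the Euclidean norm if $v$ is archimedean and the maximum norm otherwise. If $\tilde x,\tilde y$ are lifts of $x,y\in\P^1(\C_v)$, then $\delta_v(x,y)=|\tilde x\wedge\tilde y|_v/(\|\tilde x\|_v\|\tilde y\|_v)$.

Fix a homogeneous lift $\Phi$ of $\phi$ over $K$, and a finite set $S_0\supset S$ outside which $\Phi$ has integral coefficients and unit resultant. Put
\begin{gather*}
H_v(\tilde x)=\lim_{n\to\infty}d^{-n}\log\|\Phi^n(\tilde x)\|_v,\qquad G_v(x)=H_v(\tilde x)-\log\|\tilde x\|_v,\\
g_v(x,y)=\lambda_v(x,y)+G_v(x)+G_v(y)-\frac{\log|\mathrm{Res}\,\Phi|_v}{d(d-1)}.
\end{gather*}
We use the following standard facts \cite[Ch. 10]{br}, \cite{frl}. The map $\phi$ is Lipschitz for $\delta_v$, and the $G_v$ are H\"older continuous, with a common exponent $\kappa\in(0,1]$. Each $g_v$ is bounded below, and $g_v=\lambda_v\ge0$ for $v\notin S_0$. Let $\h$ be the canonical height, so that $\h\circ\phi=d\h$ and $\h$ is positive at non-preperiodic points. If $Z$ is a finite Galois-stable set of pairs of distinct points, the product formula gives
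\begin{equation}\label{product}
\sum_vr_v\sum_{(x,y)\in Z}g_v(x,y)=\sum_{(x,y)\in Z}\bigl(\h(x)+\h(y)\bigr).
\end{equation}

The function $g_v$ extends to the Berkovich line. Counting preimages with multiplicity, we have
\begin{equation}\label{projection}
g_v(\phi^n(z),y)=\sum_{x\in\phi^{-n}(y)}g_v(z,x).
\end{equation}
The canonical measure $\mu_v$ satisfies $\int g_v(x,y)\,d\mu_v(y)=0$. The form $\langle\nu,\nu'\rangle=\iint g_v\,d\nu\,d\nu'$ is positive semidefinite on the real span of the probability measures with continuous potentials.

\subsection{Energy estimates}
Define $g_v^T$ by replacing $\lambda_v$ with $\min(\lambda_v,T)$ in the formula for $g_v$. The next lemma is a weighted form of the regularization argument of Favre and Rivera-Letelier \cite{frl}.

\begin{lem}\label{energy}
Let $v\in S_0$, let $x_1,\dots,x_m\in\P^1(\C_v)$ be distinct, let $c_1,\dots,c_m\ge0$, and let $T\ge2+\kappa^{-1}\log m$. For a sufficiently large constant $C$, the quantity
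$$\mathcal E=\sum_{i\ne j}c_ic_jg_v(x_i,x_j)+CT\sum_ic_i^2$$
has the following properties.
\begin{enumerate}
\item[(a)] $\mathcal E\ge\sum_{i\ne j}c_ic_j(\lambda_v(x_i,x_j)-2T)^+\ge0$.
\item[(b)] $\bigl(\sum_ic_ig_v^T(x_i,y)\bigr)^2\ll T\mathcal E$ for all $y\in\P^1(\C_v)$.
\item[(c)] If $v$ is archimedean and $\psi$ is a smooth real function with $\int\psi\,d\mu_v=0$, then $\bigl(\sum_ic_i\psi(x_i)\bigr)^2\ll\mathcal E$.
\end{enumerate}
\end{lem}

\begin{proof}
For archimedean $v$, let $\nu_{x,T}$ be the uniform probability measure on the circle $\delta_v(x,\cdot)=e^{-T}$. For finite $v$, let it be the Dirac mass at the Berkovich point of the disc $\delta_v(x,\cdot)\le e^{-T}$. Up to errors $O(e^{-\kappa T})$,
\begin{gather}
\int g_v(z,y)\,d\nu_{x,T}(z)=g_v^T(x,y),\label{mean}\\
\langle\nu_{x,T},\nu_{y,T}\rangle\le g_v^T(x,y),\qquad\langle\nu_{x,2T},\nu_{y,T}\rangle=g_v^T(x,y).\label{pair}
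\end{gather}
Indeed, the terms $G_v$ are handled by H\"older continuity. For finite $v$, the kernel $\delta_v$ at two discs is the maximum of their radii and the distance between their centres. For archimedean $v$, \eqref{mean} is Jensen's formula. A second integration gives \eqref{pair}, because $\min(\cdot,T)$ is concave and $\min(\lambda_v(\cdot,y),T)$ is $e^T$-Lipschitz.

Put $\nu=\sum c_i\nu_{x_i,2T}$. Since $e^{-\kappa T}(\sum c_i)^2\le\sum c_i^2$, the first part of \eqref{pair}, with $2T$ for $T$, gives
$$\langle\nu,\nu\rangle+\sum_ic_i^2+\sum_{i\ne j}c_ic_j(\lambda_v(x_i,x_j)-2T)^+\le\mathcal E.$$
This proves (a). Up to $O((\sum c_i^2)^{1/2})$, the sum in (b) is $\langle\nu,\nu_{y,T}\rangle$, and the sum in (c) is a constant multiple of $\langle\nu,dd^c\psi\rangle$. As $\langle\nu_{y,T},\nu_{y,T}\rangle\ll T$, both follow from the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}\label{truncated}
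Let $F\subset\P^1(\Kb)$ be a Galois-stable set of $m\ge2$ points, and put $E(F)=m\sum_{x\in F}\h(x)+m\log m$. For $v\in S_0$, $y\in\P^1(\C_v)$ and $T>0$,
$$\sum_{x\in F}g_v^T(x,y)\le T+O\Bigl(\sqrt{E(F)(T+\log m)}\Bigr).$$
\end{prop}

\begin{proof}
Put $T_0=2+\kappa^{-1}\log m$ and $T_1=2T_0+1$. Apply Lemma \ref{energy} to $F$ with all weights $1$ and with parameter $T_0$ or $T_1$. The resulting quantities $\mathcal E$ at the places of $S_0$ are nonnegative, and by \eqref{product} their weighted sum is $O(E(F))$. So each is $O(E(F))$. Part (b) now proves the assertion for $T=T_1$, and hence for $T\le T_1$.

Let $a(t)$ be the number of $x\in F$ with $\lambda_v(x,y)>t$. Two such points satisfy $\lambda_v(x,x')>t-1$, so part (a) gives $\int_{T_1}^\infty a(t)(a(t)-1)\,dt\ll E(F)$. Since $a\le1+\sqrt{a(a-1)}$, for $T>T_1$ we obtain
$$\sum_{x\in F}(g_v^T-g_v^{T_1})(x,y)=\int_{T_1}^Ta(t)\,dt\le T+O\bigl(\sqrt{TE(F)}\bigr).$$
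This completes the proof.
\end{proof}

\section{Proof of the Main Theorem}\label{proofmain}

If $\beta$ is not periodic, put $B=\{\beta\}$. If it is periodic, put $B=\phi^{-1}(\forb(\beta))\setminus\forb(\beta)$. In both cases $B$ is finite and Galois-stable, and
\begin{equation}\label{noreturn}
\phi^i(B)\cap B=\emptyset\qquad(i\ge1).
\end{equation}
Apart from finitely many points, $\orb(\beta)$ is the disjoint union of the sets $\phi^{-n}(B)$, and the points of $\phi^{-n}(B)$ have level $n+O(1)$.

Let $F$ be a Galois-stable set of $m\ge2$ points which are $S$-integral relative to $\alpha$. Applying \eqref{product} to $F\times\{\alpha\}$ and using Proposition \ref{truncated}, we get, for every $T>0$,
\begin{equation}\label{basic}
m\h(\alpha)\le\sum_{v\in S}r_v\sum_{x\in F}(\lambda_v(x,\alpha)-T)^++O\Bigl(T+\sqrt{E(F)(T+\log m)}\Bigr).
\end{equation}
This lets us pass from the backward orbit of $\beta$ to the forward orbit of $\alpha$.

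\begin{prop}\label{close}
Suppose $\alpha$ is not preperiodic and $n$ is large. If $\gamma\in\phi^{-n}(B)$ is $S$-integral relative to $\alpha$, then there are $v\in S$ and $\beta'\in B$ with
$$\lambda_v(\phi^n(\alpha),\beta')\gg[K(\gamma):K]\gg n^2/\log^3n.$$
\end{prop}

\begin{proof}
The second inequality is Theorem \ref{degree}. For large $n$ we have $\phi^n(\alpha)\notin B$. Put $T=2+\kappa^{-1}n\log d$, and let $\beta'\in B$. Integrate \eqref{projection}, with $y=\beta'$, against $\nu_{\alpha,T}$. Since $g_v$ is bounded below and $d^ne^{-\kappa T}\le1$, formula \eqref{mean} gives $\sum_{x\in\phi^{-n}(\beta')}g_v^T(\alpha,x)\ge-O(1)$. Subtracting this from \eqref{projection} at $z=\alpha$ yields
$$\sum_{x\in\phi^{-n}(\beta')}(\lambda_v(x,\alpha)-T)^+\le\lambda_v(\phi^n(\alpha),\beta')+O(1).$$

Let $F$ be the Galois orbit of $\gamma$, and let $D=\#F$. Since $D\ll d^n$ and $\h(\gamma)\ll d^{-n}$, we have $E(F)\ll D\log D$. Theorem \ref{degree} gives $T\ll D^{2/3}$. Hence \eqref{basic} becomes
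$$D\h(\alpha)\le\sum_{v\in S}r_v\sum_{\beta'\in B}\lambda_v(\phi^n(\alpha),\beta')+o(D),$$
and the result follows because $\h(\alpha)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let the given points be $\phi^{j_i}(\alpha)$, with $j_0<\dots<j_q$, and suppose infinitely many points of $\orb(\beta)$ are $S$-integral relative to all of them. Apply Proposition \ref{close} to each $\phi^{j_i}(\alpha)$. We obtain places $v_i\in S$, points $\beta_i\in B$, and an infinite sequence of $n$ along which
$$\lambda_{v_i}(\phi^{n+j_i}(\alpha),\beta_i)\gg n^2/\log^3n\qquad(0\le i\le q).$$
Some iterate of $\phi$ takes $\beta_i$ to $\beta$, and this iterate is Lipschitz. So \eqref{slow} fails at each $v_i$. There are only $q$ such places, so $v_i=v_l$ for some $i<l$. At this place $\phi^{n+j_i}(\alpha)\to\beta_i$ and $\phi^{n+j_l}(\alpha)\to\beta_l$. By continuity $\phi^{j_l-j_i}(\beta_i)=\beta_l$, contradicting \eqref{noreturn}.
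\end{proof}

Say that a point is \emph{Fatou at $v$} if the iterates of $\phi$ are equicontinuous there for $\delta_v$. This is automatic at a finite place of good reduction.

\begin{cor}\label{cases}
Conjecture \ref{conj} is true, for every non-preperiodic $\alpha$, in each of the following cases.
\begin{enumerate}
\item $\beta$ is preperiodic, and is Fatou at every $v\in S$.
\item $\beta$ lies in a superattracting cycle, and $S$ is arbitrary.
\item $\phi$ is a polynomial, $\beta\in K$, and $|\phi^n(\beta)|_v\to\infty$ for every $v\in S$.
\end{enumerate}
\end{cor}

\begin{proof}
Case (2) is contained in case (1). In cases (1) and (3), each $\beta'\in B$ is Fatou at each $v\in S$ and lies outside the $v$-adic closure of $\{\phi^m(\beta')\mid m\ge1\}$. If the conjecture failed, Proposition \ref{close} would give such $\beta'$ and $v$, and $n_1<n_2<\cdots$, with $\phi^{n_i}(\alpha)\to\beta'$. Equicontinuity would then force $\phi^{n_{i+1}-n_i}(\beta')\to\beta'$, which is impossible.
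\end{proof}

\begin{proof}[Proof of Theorem \ref{sparse}]
Silverman \cite[Th. E]{sil} proved that $\lambda_v(\phi^n(\alpha),\beta')=o(d^n)$ when $\alpha$ is not preperiodic and $\beta'$ has infinite backward orbit. This applies to each $\beta'\in B$. By Proposition \ref{close}, an integral Galois orbit in $\phi^{-n}(B)$ therefore has $o(d^n)$ points. So the sum of $\h$ over an integral orbit tends to $0$ as its size grows.

Let $X$ be large, and let $F$ be a union of $\ell$ integral orbits with sizes in $[X,2X]$, where $1\le\ell\le X$. Then $E(F)\ll\ell X(o(\ell)+\log X)$. Applying \eqref{product} to each orbit separately shows that $\lambda_v(x,\alpha)\ll X$ for $x\in F$ and $v\in S$. So if $T$ is a large constant times $X$, the double sum in \eqref{basic} vanishes, and
$$\ell\ll1+o(\ell)+\sqrt{\ell\log X}.$$
Thus $\ell\ll\log X$, which also shows that the restriction $\ell\le X$ is harmless. Orbits of bounded size are finite in number by Northcott's theorem. Summing over dyadic ranges proves the first assertion.

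In particular, integral points of degree at most $Y=\exp(X^{1/3})$ account for $O(X^{2/3})$ levels. For each remaining large $n$ such that $\phi^{-n}(B)$ contains an integral point, Proposition \ref{close} gives a pair $(v,\beta')$ with $\lambda_v(\phi^n(\alpha),\beta')\ge cY$, where $c>0$ is constant. Suppose $n$ and $n+i$ give the same pair, with $i\ge1$. Since $\phi$ is Lipschitz,
$$cY-O(i)\le\lambda_v(\phi^i(\beta'),\beta')\ll d^i,$$
where the upper bound comes from \eqref{product} and \eqref{noreturn}. Hence $i\gg X^{1/3}$, and each pair occurs for $O(X^{2/3})$ values $n\le X$.
\end{proof}

\section{Small Curves and the Galois orbits of $\phi^{-n}(\beta)$}\label{galois}

We now prove Theorem \ref{degree}. Replacing $\beta$ by the points of $B$ and enlarging $K$, we may assume that $\beta\in\P^1(K)$ is not periodic and that $K$ is totally complex. The sets $\phi^{-n}(\beta)$ are then disjoint.

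Suppose first that $\phi$ is conjugate to $z^{\pm d}$, to a Chebyshev polynomial up to sign, or to a Latt\`es map. After enlarging $K$, there are a group $G$, equal to $\mathbb G_m$ or an elliptic curve, an endomorphism $a$ of degree $d$, and a nonconstant map $\pi:G\to\P^1$ with $\pi\circ a=\phi\circ\pi$. The image of $\pi$ omits only periodic points. Let $\gamma=\pi(P)$ have level $n$ and degree $D$, so that $P$ has degree $O(D)$. If $P$ is not torsion, its canonical height on $G$ is $O(d^{-n})$, and is $\gg D^{-4}$ by \cite{dob,mas}. If $P$ has finite order $\ell$, then $\ell\ll D^2$ (see \cite{mas} for the elliptic case). The subgroups $a^iG[\ell]$ stabilize after at most $2\log_2\ell$ steps, and from then on $a^iP$ is periodic; so $n\le2\log_2\ell$. In both cases $n\ll\log2D$, which is more than we need.

From now on $\phi$ is not one of these maps. We will show that the degree cannot stay constant for long along an orbit.

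\begin{prop}\label{chain}
Suppose $x\in\orb(\beta)$ has level at least $2k$, and $K(x)=K(\phi^{2k}(x))$ has degree $D$ over $K$. Then $k\ll D^{1/2}(\log2D)^{3/2}$.
\end{prop}

This implies Theorem \ref{degree}. Indeed, let $\gamma$ have level $n$ and degree $D$. The degrees of $\gamma,\phi(\gamma),\dots,\beta$ decrease by a factor of at least $2$ whenever they change. Summing the bound of the proposition over their distinct values gives $n\ll D^{1/2}(\log2D)^{3/2}$, and hence $D\gg n^2/\log^3n$.

To prove the proposition, we sum a test function over the conjugates of $\phi^j(x)$ relative to an intermediate field. For large $k$, the product formula forces these sums to have better than square-root cancellation. On the other hand, pairs of distinct conjugates turn out to be almost independent, which forbids this.

\subsection{An auxiliary form}
Fix an archimedean place $v_0$. Write $\mu=\mu_{v_0}$ and $\mu(\psi)=\int\psi\,d\mu$, and let $\omega$ be the spherical area measure of mass $1$. For a form $s$ of degree $N$ put $\|s(x)\|_v=|s(\tilde x)|_ve^{-NH_v(\tilde x)}$, and similarly for forms of bidegree $(N,N)$ on $\P^1\times\P^1$.

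We always take $N=d^m-1\ge2$ for some $m$. Consider the $N+1$ products $\prod_{i=0}^{m-1}M_i\circ\Phi^i$, where each $M_i$ is a monomial of degree $d-1$. Since $1,z,\dots,z^{d-1}$ are linearly independent over $K(\phi(z))$, these form a basis $p_0,\dots,p_N$ of the forms of degree $N$. From $H_v\circ\Phi=dH_v$ we get $\|p_i\|_v\le N^{O(1)}$ for $v\in S_0$, and $\|p_i\|_v\le1$ otherwise.

Let $s$ have bidegree $(N,N)$, and let $\xi$ be a Taylor coefficient of total order $j$ of its dehomogenization at $(x,y)\in\C_v^2$. For $0<\rho\le1$, Cauchy's estimate and H\"older continuity give
\begin{equation}\label{cauchy}
\log|\xi|_v-NH_v(x,1)-NH_v(y,1)\le\sup\log\|s\|_v+j\log(1/\rho)+O(N\rho^\kappa),
\end{equation}
where the supremum is over the polydisc of radius $\rho$ about $(x,y)$. For $v\notin S_0$ we always take $\rho=1$, and then there is no error term.

Small sections are the usual route to equidistribution in higher dimension; see Yuan \cite{yuan}, and Yap \cite{yap} for a general quantitative theorem. On $\P^1\times\P^1$ they can be constructed directly.

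\begin{lem}\label{form}
Let $\psi_1,\psi_2:\P^1(\C)\to[0,1]$ be smooth, and put $t=\sqrt{N\log N}$. There is a nonzero form $s$ of bidegree $(N,N)$ over $K$ such that
$$\log\|s(x,y)\|_{v_0}\le t\bigl(\mu(\psi_1)\mu(\psi_2)-\psi_1(x)\psi_2(y)\bigr)+O(\log N),$$
while $\|s\|_v\le N^{O(1)}$ at the other places of $S_0$ and $\|s\|_v\le1$ for $v\notin S_0$.
\end{lem}

\begin{proof}
We work at $v_0$. Choose a basis $e_0,\dots,e_N$ of the complex forms of degree $N$ which is orthonormal in $L^2(\omega)$ and orthogonal in $L^2(e^{2t\psi_1}\omega)$. The norm of $e_i$ in the second space is $e^{t\theta_i}$ with $0\le\theta_i\le1$. The submean inequality on discs of radius $N^{-1/\kappa}$, applied in both spaces, gives
\begin{equation}\label{decay}
\|e_i(x)\|\le N^{O(1)}\exp\bigl(-t(\psi_1(x)-\theta_i)^+\bigr).
\end{equation}

We first bound the mean $\bar\theta$ of the $\theta_i$. Put $I(x_0,\dots,x_N)=\sum_{i\ne j}g_{v_0}(x_i,x_j)$. The Gram determinant of the $e_i$ in $L^2(\nu)$ is the integral of $\|\det e_i(x_j)\|^2/(N+1)!$ against $\nu^{N+1}$. By Vandermonde's formula it equals $A\int e^{-I}d\nu^{N+1}$, with $A$ independent of $\nu$. For $\nu=\mu$ this integral is at least $1$ by Jensen's inequality, while the determinant is at most $N^{O(N)}$ by \eqref{decay} and Hadamard's inequality. So $A\le N^{O(N)}$.

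Lemma \ref{energy}(c) shows that $u=\sum_j(\psi_1(x_j)-\mu(\psi_1))$ satisfies $u^2\le C(I+CN\log N)$ for some constant $C$. Hence $2tu-I\le O(N\log N)$. Taking $\nu=e^{2t\psi_1}\omega$, for which the Gram determinant is $e^{2t(N+1)\bar\theta}$, we conclude that
$$t\bar\theta\le t\mu(\psi_1)+O(\log N).$$
Define $e_j'$, $\theta_j'$ and $\bar\theta'$ in the same way from $\psi_2$.

Now apply Minkowski's theorem to the lattice $\bigoplus\mathcal O_K\,p_i\otimes p_j$. At the archimedean places other than $v_0$, take the unit polydisc in these coordinates. At $v_0$, take the set of $\sum c_{ij}e_i\otimes e_j'$ with
$$|c_{ij}|\le N^C\exp\bigl(t\bar\theta\bar\theta'-t\theta_i\theta_j'\bigr).$$
The exponential factors have product $1$. By Hadamard's inequality, the matrix expressing the $p_i\otimes p_j$ in terms of the $e_i\otimes e_j'$ has determinant of modulus at most $N^{O(N^2)}$. So for a large constant $C$, the body contains a nonzero lattice point $s$.

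The bounds at $v\ne v_0$ follow from those for the $p_i$. The bound at $v_0$ follows from \eqref{decay}, the bounds for $\bar\theta$ and $\bar\theta'$, and the inequality $ab\le\theta\theta'+(a-\theta)^++(b-\theta')^+$ for numbers in $[0,1]$.
\end{proof}

\subsection{Curves of small height}
We use the intersection theory of adelic line bundles \cite{zha,ct}, normalized to be invariant under field extension. Let $\LL$ be $\mathcal O(1)$ with the metrics above. It is nef, $\phi^*\LL=d\LL$, and $\LL^2=0$. Let $\LL_1,\LL_2$ be its pullbacks to $\P^1\times\P^1$. For a curve $Y$ over $\Kb$ in this surface, put $\h(Y)=\LL_1\cdot\LL_2\cdot Y\ge0$. Since $\LL_1^2\LL_2=\LL_1\LL_2^2=0$, the formula for the height of a divisor gives
\begin{equation}\label{mahler}
\h(\dv s)\le\sum_vr_v\sup\log\|s\|_v
\end{equation}
for a nonzero form $s$, the sum being over the places of a field of definition.

For irreducible $Y$, we write $d_1,d_2$ for the degrees of its two projections, and $\Delta=d_1+d_2$.

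\begin{lem}\label{many}
Suppose the irreducible curve $Y$ contains $m\ge8\Delta^2$ points of $\Kb^2$ whose coordinates have canonical height at most $\eta$. Then
$$\h(Y)\ll\Delta\eta+\Delta^2(\log m)/m.$$
\end{lem}

\begin{proof}
Let $K'$ be a field of definition for $Y$ and the points. Let $N\to\infty$, and put $R=\lceil2N\Delta/m\rceil$. We seek a form $s$ of bidegree $(N,N)$ vanishing to order at least $R$ at all $m$ points. This imposes $(2+o(1))N^2\Delta^2/m$ linear conditions on $(N+1)^2$ unknowns. In the basis $p_i\otimes p_j$, each condition has height at most $2N\eta+O(R\log m)$, by \eqref{cauchy} with $\rho=m^{-1/\kappa}$.

Siegel's lemma \cite[\S2.9]{bg} says that $a$ equations of height at most $h$ in $b\ge2a$ unknowns have a nonzero solution of height at most $(2a/b)(h+\log b)+O_{K'}(1)$. With \eqref{mahler}, this gives $s\ne0$ such that
$$\h(\dv s)\ll(\Delta^2/m)(N\eta+R\log m)+o(N).$$

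Let $e$ be the multiplicity of $Y$ in $\dv s$. Some partial derivative of $s$ of order $e$ does not vanish identically on $Y$. It has bidegree at most $(N,N)$ and vanishes to order at least $R-e$ at each of the points. By B\'ezout's theorem $(R-e)m\le N\Delta$, so $e\ge R/2$. Hence $\h(Y)\le2\h(\dv s)/R$, and the lemma follows as $N\to\infty$.
\end{proof}

We need two rigidity theorems. Both use our assumption on $\phi$.

\begin{thm}[Levin {\cite[Th. 1]{lev}}]\label{levin}
Let $U$ be a disc centred on the Julia set, and let $c>0$. A normal family of holomorphic maps $f:U\to\P^1(\C)$ satisfying $f^*\mu=c\mu|_U$, with no constant limit function, is finite.
\end{thm}

\begin{thm}[Ghioca--Nguyen--Ye {\cite[Th. 1.1]{gny}}]\label{gny}
An irreducible curve in $\P^1\times\P^1$ over $\Kb$ which dominates both factors, and contains an infinite sequence of distinct points with canonical heights tending to $0$, is preperiodic under $\phi\times\phi$.
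\end{thm}

The next proposition reduces curves of growing degree to fixed ones. Levin's theorem is applied to a fixed curve in \cite{gny}. The device of cutting curves of controlled genus into graphs comes from the theory of laminar currents \cite{duj}. See also \cite{jx} on the genus of small curves in families.

\begin{prop}\label{curves}
Let $Y$ run through a sequence of irreducible curves dominating both factors, with $\h(Y)\to0$. For each $Y$, let $a_1,a_2\ge0$ be the least integers with $d^{a_1}\ge d_2$ and $d^{a_2}\ge d_1$. Then the curves $(\phi^{a_1}\times\phi^{a_2})(Y)$ form a finite set.
\end{prop}

\begin{proof}
If not, we may assume that these image curves are distinct. Let $X$ be the normalization of the union of the $K$-conjugates of $Y$. It is a curve over $K$, say with $\ell$ geometric components. Let $u_i:X\to\P^1$ be the $i$th projection followed by $\phi^{a_i}$, let $N_i$ be its degree, and put $\MM_i=u_i^*\LL$. Then
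$$\ell d_1d_2\le N_i\le d\ell d_1d_2,\qquad\MM_i^2=0,\qquad\MM_1\MM_2=\ell d^{a_1+a_2}\h(Y)=o(N_1).$$
Passing to a subsequence, assume $N_2/N_1\to c>0$.

\emph{Step 1: the measures $\nu=N_1^{-1}(u_1,u_2)_*u_1^*\mu$ converge to $\mu\times\mu$.} Fix $N$ and a form $s$ from Lemma \ref{form}. Far enough along the sequence, its pullback $s_X$ to $X$ is nonzero. The height of $\dv s_X$ for $\MM_1$ is nonnegative, that is,
$$0\le N\,\MM_1\MM_2+\sum_vr_v\int\log\|s_X\|_v\,c_1(\MM_1)_v.$$
Each $c_1(\MM_1)_v$ is a positive measure of mass $N_1$. Dividing by $tN_1$, passing to the limit, and then letting $N\to\infty$, we get
$$\limsup\int\psi_1(x)\psi_2(y)\,d\nu\le\mu(\psi_1)\mu(\psi_2).$$
The same holds with either or both $\psi_i$ replaced by $1-\psi_i$. The four products sum to $1$, so all four integrals converge to their values for $\mu\times\mu$.

\emph{Step 2: cutting $X$ into graphs.} Each component of $X(\C)$ has genus at most $d_1d_2$, so the ramification divisor $\mathcal R$ of $u_1$ has degree at most $4N_1$. The measures $N_1^{-1}(u_1)_*(\mathcal R+u_2^*\omega)$ thus have bounded mass, and we may assume that they converge. The Julia set is uncountable, so it contains a point which is not an atom of the limit. Hence there is a disc $U$ centred on the Julia set which eventually has mass at most $1/20$.

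A component of $u_1^{-1}(U)$ of degree $e\ge2$ over $U$ carries ramification at least $e-1\ge e/2$. It follows that at least $N_1/2$ components $U'$ map isomorphically to $U$ and satisfy $\int_{U'}u_2^*\omega\le1/3$. Call these components good. Each gives a map $f_{U'}=u_2\circ(u_1|_{U'})^{-1}$ in
$$\mathcal F=\Bigl\{f:U\to\P^1(\C)\text{ holomorphic}\Bigm|\int_Uf^*\omega\le1/3\Bigr\}.$$
Every $f\in\mathcal F$ omits a set of area at least $2/3$, hence three uniformly separated values. So $\mathcal F$ is compact by Montel's theorem. Since $\mu$ has continuous potentials, $f^*\mu$ depends continuously on $f$; it is zero for constant $f$. As $\mu(U)>0$, the set $\Sigma=\{f\in\mathcal F\mid f^*\mu=c\mu|_U\}$ is compact and contains no constant map. By Theorem \ref{levin}, it is finite.

\emph{Step 3: most good graphs are close to $\Sigma$.} The class $\MM=\MM_2-(N_2/N_1)\MM_1$ has degree $0$, and $|\MM^2|=o(N_1)$. Fix a smooth real function $\chi$ with compact support in $U$. Let $\tilde\chi$ equal $\pm\chi\circ u_1$ on each good component, with arbitrary signs, and $0$ elsewhere. Its Dirichlet integral is $O(N_1)$.

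By the arithmetic Hodge index theorem of Faltings and Hriljac, in its adelic form \cite{yz}, the intersection pairing on classes of degree $0$ is negative semidefinite. Apply the Cauchy--Schwarz inequality to $\MM$ and the trivial bundle metrized by $\tilde\chi$ at $v_0$. This gives $\int\tilde\chi\,c_1(\MM)_{v_0}=o(N_1)$, uniformly in the signs. Therefore
$$\sum_{U'\text{ good}}\Bigl|\int\chi\,d(f_{U'}^*\mu-c\mu)\Bigr|=o(N_1).$$

Place mass $1/N_1$ at each $f_{U'}$, and let $\varrho$ be a weak limit of these measures on $\mathcal F$. It has mass at least $1/2$, and by the last estimate it is supported on $\Sigma$. Step 1 gives
$$\mu\times\mu\ge\sum_{f\in\Sigma}\varrho(\{f\})\,(\mathrm{id},f)_*(\mu|_U).$$
So $\mu\times\mu$ gives positive mass to a graph. This is impossible because $\mu$ has no atoms.
\end{proof}

\subsection{Proof of Proposition \ref{chain}}
Suppose there is a sequence of examples with $k/(D^{1/2}(\log2D)^{3/2})\to\infty$. By Northcott's theorem $D\to\infty$. Decreasing $k$, we may assume that
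$$k=AD^{1/2}(\log D)^{3/2},\qquad A\to\infty,\qquad A\le\log D.$$
All limits below are taken along this sequence.

Put $L=K(x)$ and $x_j=\phi^j(x)$. For $0\le j<k$, the point $x_j$ generates $L$, has level greater than $k$, and has canonical height $O(d^{-k})$. Conjugate points have the same level. So the $kD$ points $\sigma x_j$, for $0\le j<k$ and $K$-embeddings $\sigma:L\to\Kb$, are distinct.

The fields $K(x_i)$ descend from $L$ to $K$ in steps of degree at most $d$. So we can choose $i$ such that $b=[L:K(x_i)]$ satisfies $b\asymp(D/\log D)^{1/2}$. Necessarily $i>2k$. Divide the embeddings $\sigma$ into $D/b$ \emph{blocks} of size $b$ according to the value of $\sigma x_i$, and put
$$W=\{(\sigma x_j,\tau x_j)\mid0\le j<k,\ \sigma\ne\tau\text{ in the same block}\}.$$
This is a symmetric, Galois-stable subset of $\Kb^2$, and
\begin{equation}\label{sizes}
kb\asymp AD\log D,\qquad\#W=kD(b-1)\asymp AD^2\log D.
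\end{equation}

\begin{lem}\label{few}
An irreducible curve $Y$ dominating both factors contains $O(\Delta^2\log D)$ points of $W$, uniformly along the sequence.
\end{lem}

\begin{proof}
Otherwise, along a subsequence, there are curves with $\#(Y\cap W)/(\Delta^2\log D)\to\infty$. Then $\Delta\le D^2$, and Lemma \ref{many} gives $\h(Y)\to0$. By Proposition \ref{curves} we may assume that $V=(\phi^{a_1}\times\phi^{a_2})(Y)$ is a fixed curve. Here $a_1,a_2\ll\log D=o(k)$. By symmetry we may assume $e=a_2-a_1\ge0$.

Choose $(\sigma x_j,\tau x_j)\in Y\cap W$, and put $V_l=(\phi\times\phi)^l(V)$. Then
\begin{equation}\label{onV}
(\sigma x_{j+a_1+l},\ \tau x_{j+a_2+l})\in V_l\qquad(l\ge0).
\end{equation}
For $l=0$ the coordinates have levels tending to infinity, and so heights tending to $0$. By Theorem \ref{gny}, there are only finitely many curves $V_l$.

Take $l$ so that the second coordinate in \eqref{onV} is $\beta$. The first coordinate then has level $e$, and it lies in a fixed finite set. So $e$ is bounded, and we may assume it is constant. Let $\Gamma$ be the graph of $\phi^e$.

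Next take $l=i-j-a_1$. Since $\sigma x_i=\tau x_i$, the point \eqref{onV} lies on $V_l\cap\Gamma$. Its first coordinate has degree $D/b\to\infty$, so one of the finitely many curves $V_l$ must equal $\Gamma$. Fix $l_0$ with $V_{l_0}=\Gamma$. Then \eqref{onV} gives $\sigma x_{j+a_2+l_0}=\tau x_{j+a_2+l_0}$. But eventually $j+a_2+l_0\le2k$, so $x_{j+a_2+l_0}$ generates $L$. This contradicts $\sigma\ne\tau$.
\end{proof}

\begin{lem}\label{independent}
For smooth real functions $\psi_1,\psi_2$ on $\P^1(\C)$,
$$\frac1{\#W}\sum_{(y,z)\in W}\psi_1(y)\psi_2(z)=\mu(\psi_1)\mu(\psi_2)+o(1/b).$$
\end{lem}

\begin{proof}
By linearity we may assume $0\le\psi_1,\psi_2\le1$. As in Step 1 above, it is enough to prove the upper bound. Take $s$ from Lemma \ref{form}, with
$$N\asymp(\#W/\log D)^{1/2}\asymp A^{1/2}D.$$

Let $Y$ be an irreducible component of $\dv s$ over $\Kb$, and let $m_w$ be its multiplicity at $w\in W$. If $Y$ dominates both factors, the genus formula gives $\sum m_w(m_w-1)\le\Delta^2$. With Lemma \ref{few} this yields $\sum m_w^2\ll\Delta^2\log D$, and hence
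$$\sum_{w\in W}m_w\ll\Delta(\#W\log D)^{1/2}.$$
This also holds for horizontal and vertical lines, since each contains at most $b-1$ points of $W$. Summing over the components with their multiplicities, we find
\begin{equation}\label{multiplicity}
\sum_{w\in W}\mult_w(s)\ll N(\#W\log D)^{1/2}\ll\#W.
\end{equation}

Let $\xi_w$ be the lexicographically first nonzero Taylor coefficient of $s$ at $w$ of total order $\mult_w(s)$. Then $\prod_w\xi_w\in K^*$. Apply the product formula to this number, and bound each factor by \eqref{cauchy}, with $\rho=N^{-1/\kappa}$ for $v\in S_0$. On these polydiscs $t\psi_1\psi_2$ varies by $O(1)$. Using \eqref{multiplicity}, we obtain
$$t\sum_{(y,z)\in W}\bigl(\psi_1(y)\psi_2(z)-\mu(\psi_1)\mu(\psi_2)\bigr)\le O\bigl(\#W(\log N+Nd^{-k})\bigr).$$
Finally, $Nd^{-k}\to0$ and $(\log N)/t\asymp A^{-1/4}/b$.
\end{proof}

We can now finish the proof. Fix a smooth real $\psi$ with $\mu(\psi)=0$ and $\mu(\psi^2)=1$. For each block $\mathcal B$ and each $0\le j<k$, put
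$$Z_{j,\mathcal B}=\sum_{\sigma\in\mathcal B}\psi(\sigma x_j).$$
Expand the squares of these sums. Apply Lemma \ref{independent} with $(\psi^2,1)$ to the diagonal terms, and with $(\psi,\psi)$ to the others. The result is
\begin{equation}\label{variance}
\sum_{\mathcal B}\sum_jZ_{j,\mathcal B}^2=kD(1+o(1))+o(\#W/b)=kD(1+o(1)).
\end{equation}

On the other hand, let $c_0,\dots,c_{k-1}\ge0$ satisfy $\sum c_j^2=1$. For each $v\in S_0$ and each block $\mathcal B$, apply Lemma \ref{energy} to the $kb$ points $\sigma x_j$ with $\sigma\in\mathcal B$, using the weights $c_j$ and $T\asymp\log D$. Call the resulting quantity $\mathcal E_{v,\mathcal B}$. For fixed $j$ and $l$, the pairs of distinct points $(\sigma x_j,\tau x_l)$ with $\sigma,\tau$ in a common block form a Galois-stable set. So \eqref{product} gives
$$\sum_{v\in S_0}r_v\sum_{\mathcal B}\mathcal E_{v,\mathcal B}\ll kDb\,d^{-k}+D\log D\ll D\log D.$$
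Every term on the left is nonnegative. By Lemma \ref{energy}(c), each block therefore satisfies $(\sum_jc_jZ_{j,\mathcal B})^2\ll D\log D$.

For a given block, take the $c_j$ proportional first to $(Z_{j,\mathcal B})^+$ and then to $(-Z_{j,\mathcal B})^+$. This gives $\sum_jZ_{j,\mathcal B}^2\ll D\log D$. Summing over the $D/b$ blocks and using \eqref{sizes}, we get
$$\sum_{\mathcal B}\sum_jZ_{j,\mathcal B}^2\ll\frac{D^2\log D}{b}\asymp\frac{kD}{A}.$$
Since $A\to\infty$, this contradicts \eqref{variance}. Proposition \ref{chain} follows, and with it Theorem \ref{degree}. \qed

\end{document}
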